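\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{Disjoint unions of \(\lambda\)-perfect hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An \(r\)-uniform hypergraph, or \(r\)-\emph{graph}, on \(n\) vertices is \emph{\(\lambda\)-perfect} if it is contained in every \(r\)-graph whose Lagrangian exceeds that of the complete \(r\)-graph on \(n-1\) vertices. For \(r=2\), every graph has this property, by the theorem of Motzkin and Straus. For \(r\geq 3\), Yan and Peng conjectured that the disjoint union of two sufficiently large \(\lambda\)-perfect \(r\)-graphs is again \(\lambda\)-perfect.

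We prove this conjecture for every \(r\). In fact, we allow any number of \(r\)-graphs in the union, and need only their total order to be large. The result follows from a sharp partition theorem for Lagrangians, which does not involve any forbidden subgraph.
\end{abstract}

\section{Introduction}

An \(r\)-\emph{graph} \(G\) consists of a finite set \(V(G)\) of vertices, together with a family of \(r\)-element subsets of \(V(G)\), called \emph{edges}. Its \emph{order} is \(|V(G)|\), and we write \(K_m\) for the complete \(r\)-graph of order \(m\). A \emph{weighting} of \(G\) is a probability distribution \(w\) on \(V(G)\), and the \emph{Lagrangian} of \(G\) is
\[\lambda(G)=\max_w\ \sum_{e\in G}\prod_{v\in e}w(v).\]
The \emph{Lagrangian density} of an \(r\)-graph \(F\) is
\[\pi_\lambda(F)=\sup\{r!\lambda(G): G\text{ contains no copy of }F\}.\]
If \(F\) has order \(n\), then it is not contained in \(K_{n-1}\), and so \(\pi_\lambda(F)\geq r!\lambda(K_{n-1})\). Following Yan and Peng \cite{YP19}, we call \(F\) \emph{\(\lambda\)-perfect} when equality holds.

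Lagrangian densities are one of the main sources of exactly known hypergraph Tur\'an densities. The \emph{extension} of \(F\) is formed by taking each pair of vertices which lies in no edge of \(F\), and completing it to an edge with \(r-2\) new vertices of its own. By work of Sidorenko \cite{Sid} and Pikhurko \cite{Pik}, the Tur\'an density of the extension is \(\pi_\lambda(F)\); see also \cite{BIJ,NY}. So \(F\) is \(\lambda\)-perfect exactly when blow-ups of \(K_{n-1}\) are asymptotically extremal for its extension.

In 1965, Motzkin and Straus \cite{MS} showed that a \(2\)-graph has the same Lagrangian as its largest clique. Hence all \(2\)-graphs are \(\lambda\)-perfect. In 1989, Sidorenko \cite{Sid} found \(\lambda\)-perfect \(r\)-graphs for every \(r\), by adding the same \(r-2\) vertices to each edge of a large tree satisfying the Erd\H{o}s--S\'os conjecture. In 2013, Hefetz and Keevash \cite{HK} proved that the \(3\)-graph consisting of two disjoint edges is \(\lambda\)-perfect. This was extended to all \(3\)-uniform matchings by Jiang, Peng, and Wu \cite{JPW}, and to certain linear forests by Hu, Peng, and Wu \cite{HPW}. On the other hand, two disjoint edges are not \(\lambda\)-perfect for any \(r\geq4\), and Bene Watts, Norin, and Yepremyan \cite{BNY} determined their Lagrangian density. In 2019, Yan and Peng conjectured that such failures occur only for small \(r\)-graphs:

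\begin{conjecture}[\cite{YP19}]\label{conj}
For each \(r\geq3\) there is an \(n_0\) such that, if \(F_1\) and \(F_2\) are \(\lambda\)-perfect \(r\)-graphs, each of order at least \(n_0\), then their disjoint union is \(\lambda\)-perfect.
\end{conjecture}

Towards this, they proved that the disjoint union of a \(\lambda\)-perfect \(3\)-graph and the \(3\)-graph \(\{123,124,\dots,12t\}\) is \(\lambda\)-perfect \cite{YP19,YP23}. All the positive results on unions known to us require one of the two \(r\)-graphs to have some such specific form. We prove the conjecture in full, and in a stronger form:

\begin{theorem}\label{thm:union}
For each \(r\geq 3\) there is an \(n_0\) with the following property. If \(F_1,\dots,F_k\) are \(\lambda\)-perfect \(r\)-graphs whose total order is at least \(n_0\), then their disjoint union is \(\lambda\)-perfect.
\end{theorem}

In particular, for each \(r\), only finitely many disjoint unions of \(\lambda\)-perfect \(r\)-graphs fail to be \(\lambda\)-perfect. If a union as in Theorem \ref{thm:union} has order \(n\), then its extension has Tur\'an density \(\prod_{i=1}^{r-1}\bigl(1-\frac{i}{n-1}\bigr)\).

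No description of the \(\lambda\)-perfect \(r\)-graphs is known, so we cannot hope to embed the \(F_i\) directly. Instead we divide the host \(r\)-graph into pieces, each with a large enough Lagrangian to contain one of them.

\begin{theorem}\label{thm:partition}
For all \(T\geq r\geq 3\) there is an \(n_0\) with the following property. Let \(t_1,\dots,t_k\) be positive integers with sum \(n\geq n_0\), and let \(G\) be an \(r\)-graph with \(\lambda(G)>\lambda(K_{n-1})\). Then there are disjoint sets \(V_1,\dots,V_k\subseteq V(G)\) such that
\begin{enumerate}[label=(\roman*)]
\item \(G[V_i]\) is a copy of \(K_{t_i}\) whenever \(t_i\leq T\), and
\item \(\lambda(G[V_i])>\lambda(K_{t_i-1})\) whenever \(t_i>T\).
\end{enumerate}
\end{theorem}

The hypothesis on \(\lambda(G)\) is best possible, as \(G=K_{n-1}\) shows. We will see that some lower bound on \(n\) is also necessary for \(r\geq 4\). We mention that the theorem resembles a result of Stiebitz \cite{Sti}, who showed that a graph of minimum degree at least \(s+t+1\) splits into two parts of minimum degrees at least \(s\) and \(t\). Our proof is unrelated to his.

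\medskip

The paper is arranged as follows. In Section 2, we rescale the Lagrangian so that it counts the vertices of a complete \(r\)-graph. We then bound this quantity from below by a sum over vertices, each contributing at most one, minus a penalty for missing edges. The error in this estimate vanishes for complete \(r\)-graphs, which is what allows an exact result.

In Section 3, we show how to remove a single part, by random constructions which differ according to whether the part is large or small. In each case, splitting the \(r\)-graph reduces the total penalty by more than enough to pay for the errors.

In Section 4, we deduce Theorems \ref{thm:union} and \ref{thm:partition}, and discuss the need for \(n\) to be large.

\section{Effective order and maximal weightings}

From now on, we fix \(r\geq 3\), and write
\[q=\binom r2,\qquad \kappa=2(r-2)!.\]
Implied constants depend only on \(r\), unless we say otherwise. A \emph{non-edge} of \(G\) is a set of \(r\) vertices which is not an edge, and a \emph{clique} is a set of vertices containing no non-edge. We write \(G-W\) for the subgraph induced by the vertices outside \(W\).

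\subsection{Effective order}

For real \(z\geq r-1\), let
\[g(z)=\prod_{i=1}^{r-1}\left(1-\frac iz\right).\]
This is an increasing bijection from \([r-1,\infty)\) to \([0,1)\), and \(1-g(z)\leq q/z\). By Maclaurin's inequality, \(r!\lambda(K_m)=g(m)\) for each integer \(m\geq r-1\). We define the \emph{effective order} \(\nu(G)\) by
\[g(\nu(G))=r!\lambda(G).\]
Thus \(\lambda(G)>\lambda(K_m)\) if and only if \(\nu(G)>m\). Notice that an \(r\)-graph with at least one edge has at least \(\nu(G)\) vertices.

We call a weighting \emph{maximal} if it attains \(\lambda(G)\). We will need the following standard consequence of the Lagrange multiplier conditions, due to Frankl and R\"odl.

\begin{lemma}[\cite{FR}]\label{lem:lagrange}
Let \(w\) be a maximal weighting of \(G\), and suppose \(w(v)>0\). Then
\[\sum_{e\in G:\, v\in e}\ \prod_{u\in e\setminus\{v\}}w(u)=r\lambda(G).\]
\end{lemma}

Equivalently, if \(v_2,\dots,v_r\) are drawn independently from \(w\), then \(\{v,v_2,\dots,v_r\}\) is an edge with probability exactly \(r!\lambda(G)\). In particular, it fails to be an edge with probability at most \(q/\nu(G)\).

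\subsection{An expansion}

Suppose that each vertex \(v\) of \(G\) is given a number \(x_v\in[0,1]\), and write \(x_A=\prod_{v\in A}x_v\). For a set \(S\) of vertices, we define
\[X_S=\sum_{v\in S}x_v,\qquad Y_S=\sum_{v\in S}x_v(1-x_v),\qquad M_S=\sum_{\text{non-edges }e\subseteq S}x_e,\qquad B_S=\frac{\kappa M_S}{X_S^{r-2}},\]
the last of these only when \(X_S>0\). So \(Y_S\) measures how far \(x\) is from taking only the values \(0\) and \(1\), and \(B_S\) measures how far \(S\) is from being a clique. Define \(\nu_S\) and \(R_S\) by
\begin{equation}\label{eq:R}
g(\nu_S)=\frac{r!}{X_S^r}\sum_{e\in G[S]}x_e,\qquad\qquad \frac{X_S^2}{\nu_S}=X_S-Y_S+B_S+R_S.
\end{equation}
Since \(x/X_S\) is a weighting of \(G[S]\), we have \(\nu(G[S])\geq\nu_S\).

We now show that \(R_S\) is a small error term. Let \(b_S=B_S/X_S\), and let \(y_S\) be the vector \((y_2,\dots,y_r)\in[0,1]^{r-1}\) given by
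\[y_j=\frac1{X_S}\sum_{v\in S}\left(x_v-x_v^j\right).\]
As \(x_v-x_v^j\leq(j-1)x_v(1-x_v)\), we have \(\|y_S\|=O(Y_S/X_S)\).

\begin{lemma}\label{lem:expansion}
For each \(K>0\) there is a constant \(C=C(r,K)\) such that, whenever \(X_S,X_{S'}\geq C\) and \(b_S,b_{S'}\leq K\), we have
\begin{enumerate}[label=(\roman*)]
\item \(|R_S|\leq C(Y_S+B_S)/X_S\), and
\item \(|R_S-R_{S'}|\leq C\left(\|y_S-y_{S'}\|+|b_S-b_{S'}|+(\|y_S\|+b_S)\left|X_S^{-1}-X_{S'}^{-1}\right|\right)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Write \(u=1/X_S\), \(y=y_S\), and \(b=b_S\), and set \(y_1=0\). Then \(\sum_{v\in S}x_v^j=X_S(1-y_j)\) for \(1\leq j\leq r\). The expansion of an elementary symmetric polynomial in terms of power sums gives
\[\frac{r!}{X_S^r}\sum_{A\subseteq S,\,|A|=r}x_A=\sum_{\sigma}\sgn(\sigma)\,u^{r-c(\sigma)}\prod_{\text{cycles }\gamma\text{ of }\sigma}\left(1-y_{|\gamma|}\right),\]
where \(\sigma\) runs over the permutations of \(\{1,\dots,r\}\), and \(c(\sigma)\) is its number of cycles. The identity contributes \(1\), the transpositions contribute \(-qu(1-y_2)\), and all other terms are divisible by \(u^2\). When \(y=0\), the whole sum is \(\prod_{i=1}^{r-1}(1-iu)\). Also \(r!M_S/X_S^r=qub\).

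So if we let \(h(z)=\frac1q\bigl(1-\prod_{i=1}^{r-1}(1-iz)\bigr)\), then
\[h(1/\nu_S)=uP(u,y,b),\]
where \(P\) is a polynomial depending only on \(r\), with
\[P(0,y,b)=1-y_2+b,\qquad uP(u,0,0)=h(u).\]
The polynomial \(h\) is strictly increasing on \(\bigl[0,\frac1{r-1}\bigr]\), with \(h(0)=0\) and \(h'(0)=1\). Hence near \(0\) its inverse has the form \(zH(z)\), where \(H\) is analytic and \(H(0)=1\). For a small enough \(u_0=u_0(r,K)\), the function \(\Psi=P\cdot H(uP)\) is therefore smooth on a neighbourhood of the box
\[0\leq u\leq u_0,\qquad y\in[0,1]^{r-1},\qquad 0\leq b\leq K,\]
and \(X_S/\nu_S=\Psi(u,y,b)\) whenever \((u,y,b)\) lies in this box.

Now \(\Psi(0,y,b)=1-y_2+b\) and \(\Psi(u,0,0)=1\). Thus
\[\Psi(u,y,b)=1-y_2+b+u\rho(u,y,b),\]
where \(\rho\) is smooth and \(\rho(u,0,0)=0\) for all \(u\). Comparing with \eqref{eq:R}, we find \(R_S=\rho(u,y,b)\). The first and second derivatives of \(\rho\) are bounded on the box, and both \(\rho\) and \(\partial\rho/\partial u\) vanish when \((y,b)=0\). So both of these are bounded by a constant multiple of \(\|y\|+b\). This gives (i), and we obtain (ii) by changing first \(u\), and then \((y,b)\).
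\end{proof}

\subsection{Scaling a maximal weighting}

Now let \(G\) be an \(r\)-graph for which \(\nu=\nu(G)\) is large, and fix a maximal weighting \(w\). Let \(V\) be the set of vertices of positive weight. We will always work inside \(G[V]\), which has the same effective order as \(G\). Set
\[X=\min\left\{\nu,\ \frac1{\max_v w(v)}\right\},\qquad x_v=Xw(v).\]
Then \(0<x_v\leq1\) for all \(v\in V\), and \(X_V=X\) and \(\nu_V=\nu\). We drop the subscript \(V\) from \(Y_V,M_V,B_V,R_V\), and define
\[\alpha=\frac\nu X,\qquad\theta=\theta(G)=\frac BX,\qquad m_v=\frac{\kappa}{X^{r-2}}\sum_{\text{non-edges }e\ni v}x_{e\setminus\{v\}}.\]

\begin{lemma}\label{lem:scaling}
If \(\nu\) is sufficiently large, then the following hold for every \(v\in V\):
\begin{enumerate}[label=(\roman*)]
\item \(1\leq\alpha\leq q\);
\item \(m_v\leq r\), and \(\sum_{u\in V}x_um_u=rB\), so that \(\theta\leq1\);
\item \(1-x_v\leq m_v+3\theta\), and \(Y\leq rB\);
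\item \(|R|=O(\theta)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Draw \(v_2,\dots,v_r\) independently from \(w\). By Lemma \ref{lem:lagrange}, the set \(\{v,v_2,\dots,v_r\}\) fails to be an edge with probability at most \(q/\nu\). It fails if \(v_2=v\), so \(w(v)\leq q/\nu\), which gives (i). It also fails if it is a non-edge, which has probability \((r-1)m_v/(2X)\). As \(X\leq\nu\), this gives \(m_v\leq r\). The identity in (ii) counts each non-edge \(r\) times.

Let \(z\) be a vertex of largest weight, and let \(v\neq z\). By Lemma \ref{lem:lagrange}, the sum of \(x_{e\setminus\{v\}}\) over edges \(e\ni v\) is unchanged if we replace \(v\) by \(z\). Hence
\[m_v-m_z=(x_z-x_v)\frac{\kappa}{X^{r-2}}\sum_{A\subseteq V\setminus\{v,z\},\,|A|=r-2}x_A.\]
As no \(x_u\) exceeds \(1\), the last sum is at least \((X-2)(X-3)\cdots(X-r+1)/(r-2)!\), which is at least \(X^{r-2}/\kappa\) for large \(X\). So \(x_z-x_v\leq m_v\), and this also holds for \(v=z\).

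If \(x_z=1\), then \(1-x_v\leq m_v\), and (iii) follows from (ii). Otherwise \(X=\nu\), and then \eqref{eq:R} and Lemma \ref{lem:expansion}(i) give \(Y-B=R\leq\frac12(Y+B)\). So \(Y\leq3B\leq rB\). Moreover \(1-x_z\leq Y/X\leq3\theta\), and again we have (iii). Finally, (iv) follows from (iii) and Lemma \ref{lem:expansion}(i).
\end{proof}

We can now state the lower bound on which the rest of the paper depends. For \(S\subseteq V\), let
\[L(S)=\sum_{v\in S}\left(2\alpha x_v-\alpha^2x_v^2\right)=\sum_{v\in S}\left(1-(1-\alpha x_v)^2\right).\]
Crucially, adding one vertex to \(S\) increases \(L(S)\) by at most \(1\). By the AM--GM inequality, \(\nu_S\geq2\alpha X_S-\alpha^2X_S^2/\nu_S\), with equality when \(S=V\). Since \(X_S-Y_S=\sum_{v\in S}x_v^2\), it follows from \eqref{eq:R} that, for every non-empty \(S\subseteq V\),
\begin{equation}\label{eq:linear}
\nu(G[S])\geq L(S)-\alpha^2(B_S+R_S),\qquad\text{while}\qquad \nu=L(V)-\alpha^2(B+R).
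\end{equation}
As \(L\) is additive, we deduce that if \(V\) is partitioned into \(W\) and a non-empty set \(U\), then
\begin{equation}\label{eq:rest}
\nu(G-W)\geq\nu-L(W)+\alpha^2\left(B-B_U+R-R_U\right).
\end{equation}

\section{Removing a part}

\subsection{Large parts}

Suppose we put each vertex into \(W\) with probability \(p\), and into \(U\) otherwise. Then we expect \(B_W\) to be about \(p^2B\), and \(B_U\) to be about \((1-p)^2B\), so the total penalty in \eqref{eq:linear} falls by about \(2p(1-p)B\). A random set will not have exactly the effective order we want, so we take two nested random sets, and choose \(W\) between them.

\begin{lemma}\label{lem:large}
There is a \(T_0=T_0(r)\) such that, for every integer \(t\geq T_0\) and every \(r\)-graph \(G\) with \(\nu(G)>2t-1\), some \(W\subseteq V(G)\) has
\[\nu(G[W])>t-1\qquad\text{and}\qquad\nu(G-W)\geq\nu(G)-t.\]
\end{lemma}

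\begin{proof}
We use the notation of Section 2.3. Let \(\eta>0\) be a small constant depending only on \(r\), and suppose \(t\) is large in terms of \(\eta\). Write \(\omega=(1+\eta)^r/(1-2\eta)^{r-2}\), so that we may assume \(\omega\leq1.1\). By \eqref{eq:linear},
\[pL(V)-\omega p^2\alpha^2B=p\nu+p\alpha^2(B+R-\omega pB).\]
Since \(|R|=O(B/X)\), for \(0\leq p\leq0.51\) the last bracket lies between \(0\) and \(2B\). Also \(\alpha^2B\leq q\nu\), and \(0.51\nu\geq t\). So we may choose \(p\in(0,0.51]\) with
\begin{equation}\label{eq:p}
pL(V)-\omega p^2\alpha^2B=t,
\end{equation}
and then \(pX=\Theta(t)\) and \(pL(V)\geq t\).

Give the vertices of \(V\) independent uniform labels in \([0,1]\). Let \(p_\pm=(1\pm\eta)p\), and let \(W_\pm\) be the set of vertices with label at most \(p_\pm\). Define
\[a_1=(1-2\eta)pX,\qquad a_2=\bigl(1-(1+2\eta)p\bigr)X,\qquad \beta_1=\frac{\kappa M_{W_+}}{a_1^{r-2}},\qquad \beta_2=\frac{\kappa M_{V\setminus W_-}}{a_2^{r-2}}.\]
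Then
\[\E\beta_1=\omega p^2B,\qquad\E\beta_2=\frac{(1-p_-)^r}{(1-(1+2\eta)p)^{r-2}}B=\left((1-p)^2+O(\eta p)\right)B,\]
where the implied constant does not depend on \(\eta\). As \(2(1-p)\geq0.98\), we may fix \(\eta\) so that
\begin{equation}\label{eq:saving}
\E(B-\beta_1-\beta_2)\geq0.9pB.
\end{equation}
Call an outcome \emph{good} if both of \(X_{W_-},X_{W_+}\) are within \(\eta pX\) of their means, and all of \(L(W_-),L(W_+),\alpha^2\beta_1\) are within \(\eta t/4\) of their means. Otherwise call it \emph{bad}.

\paragraph{Step 1: bad outcomes are unlikely.}
We claim that an outcome is bad with probability \(O(1/t)\), and that this remains true if we condition on \(v\in W_-\), for any fixed \(v\).

Each of \(X_{W_\pm}\) and \(L(W_\pm)\) is a sum of independent terms, where the term for \(u\) is \(O(x_u)\) if \(u\) is chosen, and zero otherwise. So these have variance \(O(pX)=O(t)\). Next, writing \(e\) and \(f\) for non-edges, we have
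\[\Var M_{W_+}\leq\sum_{e\cap f\neq\emptyset}x_ex_fp_+^{|e\cup f|}\leq\sum_ex_ep_+^r\sum_{\emptyset\neq I\subseteq e}p_+^{r-|I|}\sum_{f\supseteq I}x_f.\]
If \(|I|=1\), then \(\sum_{f\supseteq I}x_f=O(X^{r-2})\) by Lemma \ref{lem:scaling}(ii). If \(|I|\geq2\), then \(\sum_{f\supseteq I}x_f\leq X^{r-|I|}\). In either case, \(p_+^{r-|I|}\sum_{f\supseteq I}x_f=O(t^{r-2})\). Hence \(\Var M_{W_+}=O(t^{r-2})\,\E M_{W_+}\), and so \(\Var\beta_1=O(\E\beta_1)=O(t)\). By Chebyshev's inequality, with probability \(1-O(1/t)\), all five quantities are within half of the permitted distance from their means.

Conditioning on \(v\in W_-\) has the same effect as adding \(v\) to both \(W_-\) and \(W_+\). This changes \(X_{W_\pm}\) and \(L(W_\pm)\) by \(O(1)\). It increases \(\beta_1\) by a random amount, whose mean is at most \(p_+^{r-1}m_v(X/a_1)^{r-2}=O(1)\). The claim now follows from Markov's inequality.

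\paragraph{Step 2: choosing the outcome.}
Suppose the outcome is good, let \(W_-\subseteq W\subseteq W_+\), and let \(U=V\setminus W\). Then
\[X_W\geq a_1,\qquad X_U\geq a_2,\qquad B_W\leq\beta_1=O(t),\qquad B_U\leq\beta_2=O(B).\]
So Lemma \ref{lem:expansion}(i) applies to \(W\) and \(U\), with \(K\) depending only on \(r\). Together with Lemma \ref{lem:scaling}, it gives a constant \(C_1=C_1(r)\) such that
\[|R_W|\leq\xi:=\frac{C_1(Y_{W_+}+\beta_1)}{t},\qquad\qquad|R|+|R_U|\leq C_1\theta.\]
Notice that \(\xi=O(1)\) for good outcomes. For every outcome, good or bad, we use the same formula for \(\xi\), and define
\[Z=B-\beta_1-\beta_2-\xi-C_1\theta.\]
We claim that some good outcome has \(Z\geq0\).

If \(B=0\), then \(Y=0\), so that \(Z=0\) always, and any good outcome will do. So suppose \(B>0\). Since \(Y\leq rB\), we have \(\E\xi=O(pB/t)\). Also \(\theta=B/X=O(pB/t)\). So \eqref{eq:saving} gives \(\E Z\geq pB/2\). On the other hand, as \(a_2\leq X\), every outcome has
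\[Z\leq B-\beta_2\leq\frac{\kappa(M-M_{V\setminus W_-})}{X^{r-2}}\leq\sum_{v\in W_-}x_vm_v.\]
By Step 1, the bad outcomes therefore contribute at most
\[\sum_{v\in V}x_vm_v\,p_-\cdot O(1/t)=O(pB/t)\]
to \(\E Z\). So the good outcomes make a positive contribution, proving the claim.

\paragraph{Step 3: choosing \(W\).}
Fix a good outcome with \(Z\geq0\), and let \(\Phi(W)=L(W)-\alpha^2(\beta_1+\xi)\). By \eqref{eq:p}, and as \(pL(V)\geq t\), we have
\[\Phi(W_-)\leq t-\tfrac12\eta t\leq t-1,\qquad\Phi(W_+)\geq t+\tfrac12\eta t-O(1)>t-1.\]
Add the vertices of \(W_+\setminus W_-\) to \(W_-\) one at a time. Each of them increases \(\Phi\) by at most \(1\), so we reach a set \(W\) with \(t-1<\Phi(W)\leq t\). Now \eqref{eq:linear} gives \(\nu(G[W])\geq\Phi(W)>t-1\), and \eqref{eq:rest} gives
\[\nu(G-W)\geq\nu-\Phi(W)+\alpha^2Z\geq\nu-t.\qedhere\]
\end{proof}

\subsection{Small parts}

For a part of bounded size, we can ask for a clique. However, we can no longer bound \(R\) and \(R_U\) separately, as each may be as large as the saving we hope for. Instead we will use the cancellation given by Lemma \ref{lem:expansion}(ii). For the rest of this section, implied constants may depend on both \(r\) and \(T\).

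\begin{lemma}\label{lem:small}
Let \(1\leq t\leq T\), and suppose \(\nu(G)\) is sufficiently large in terms of \(r\) and \(T\). Then \(G\) has a clique \(W\) of size \(t\) with
\[\nu(G-W)\geq\nu(G)-t+\tfrac1{10}\theta(G).\]
\end{lemma}

\begin{proof}
We first estimate the effect of removing any set \(W\subseteq V\) of size \(t\). Let \(U=V\setminus W\). For distinct \(u,v\in V\), let \(m_{uv}\) be \(\kappa X^{2-r}\) times the sum of \(x_{e\setminus\{u,v\}}\) over non-edges \(e\supseteq\{u,v\}\), and set \(m_{vv}=0\). Thus \(\sum_ux_um_{uv}=(r-1)m_v\). Write
\[\mu=\sum_{v\in W}x_vm_v,\qquad\Pi=\sum_{\{u,v\}\subseteq W}x_ux_vm_{uv},\qquad\Delta=\frac{\kappa(M-M_U)}{X^{r-2}}.\]
By inclusion--exclusion, \(\mu-\Pi\leq\Delta\leq\mu\). Since \(B_U=(B-\Delta)(X/X_U)^{r-2}\) and \(X_W\leq T\), we find
\[B-B_U\geq\mu-\Pi-(r-2)\theta X_W-O(\theta/X).\]
By Lemma \ref{lem:scaling}(iii), \(Y_W\leq\mu+3T\theta\) and \(\|y_V\|=O(\theta)\). Hence \(\|y_V-y_U\|\) and \(|b_V-b_U|\) are both \(O((\mu+\theta)/X)\). By Lemma \ref{lem:expansion}(ii), so is \(|R-R_U|\). Substituting into \eqref{eq:rest}, we obtain
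\[\nu(G-W)-(\nu-t)\geq\sum_{v\in W}s_v-\alpha^2\Pi-O\left(\frac{\mu+\theta}X\right),\]
where
\[s_v=(1-\alpha x_v)^2+\alpha^2x_v\bigl(m_v-(r-2)\theta\bigr).\]

Let \(\Lambda=\{v\in V:m_v\geq(r-1)\theta\}\). If \(v\in\Lambda\), then \(m_v-(r-2)\theta\geq m_v/(r-1)\). So in this case \(s_v\geq m_v/(4r)\): if \(\alpha x_v\leq\frac12\), this follows from the first term and \(m_v\leq r\), and otherwise it follows from the second term. For every \(v\), we have \(s_v\geq-q^2r\theta\). Write \(\sigma=\sum_{v\in W\cap\Lambda}m_v\). Then \(\mu\leq\sigma+Tr\theta\), and so
\begin{equation}\label{eq:gain}
\nu(G-W)-(\nu-t)\geq\frac{\sigma}{4r}-q^2r\theta|W\setminus\Lambda|-q^2\Pi-O\left(\frac{\sigma+\theta}X\right).
\end{equation}
Let \(\varepsilon=1/(40q^2r^2T)\). We choose \(W\) according to the weight of \(\Lambda\).

\paragraph{Case 1: \(X_\Lambda\geq\varepsilon X\).}
Draw \(v_1,\dots,v_t\) independently from \(\Lambda\), taking \(v\) with probability \(x_v/X_\Lambda\leq w(v)/\varepsilon\). Any two of these coincide with probability \(O(1/X)\), and any \(r\) of them fail to form an edge with probability at most \(\varepsilon^{-r}q/\nu\). So with probability \(1-O(1/X)\), they form a clique \(W\) of size \(t\). For \(i\neq j\), we have
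\[\E\left(x_{v_i}x_{v_j}m_{v_iv_j}\right)\leq\frac1{(\varepsilon X)^2}\sum_{u,v}x_ux_vm_{uv}=O(\theta/X).\]
By Markov's inequality, we may therefore choose the clique \(W\subseteq\Lambda\) so that \(\Pi=O(\theta/X)\). As \(\sigma\geq(r-1)\theta\), the right-hand side of \eqref{eq:gain} is at least \(\sigma/(5r)\geq\theta/10\).

\paragraph{Case 2: \(X_\Lambda<\varepsilon X\).}
By Lemma \ref{lem:scaling}(ii), the sum of \(x_vm_v\) over \(V\) is \(r\theta X\), so the sum over \(\Lambda\) is at least \(\theta X\). Hence some \(v_1\in\Lambda\) has \(m_{v_1}\geq\theta/\varepsilon\). Fix this vertex, and draw \(v_2,\dots,v_t\) independently from \(w\). Again we obtain a clique \(W\) of size \(t\) with probability \(1-O(1/X)\), using Lemma \ref{lem:lagrange} for the \(r\)-sets containing \(v_1\). Each pair containing \(v_1\) contributes at most \((r-1)m_{v_1}/X\) to the mean of \(\Pi\), and each other pair contributes \(O(\theta/X)\). So we may choose the clique so that \(\Pi=O(m_{v_1}/X)\). As \(\sigma\geq m_{v_1}\geq\theta/\varepsilon\), the right-hand side of \eqref{eq:gain} is at least
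\[\frac\sigma{4r}-\frac\sigma{40r}-O\left(\frac\sigma X\right)\geq\frac\sigma{5r}\geq\frac\theta{10}.\qedhere\]
\end{proof}

Repeated use of Lemma \ref{lem:small} may bring the effective order below the range in which it applies. If \(\theta\) stays large, the surplus \(\theta/10\) will prevent this. If \(\theta\) is ever small, we can instead find all the remaining cliques at once:

\begin{lemma}\label{lem:finish}
For each \(T\) there is a \(\theta_0>0\) with the following property. Suppose \(\nu(G)\) is sufficiently large in terms of \(r\) and \(T\), and \(\theta(G)\leq\theta_0\). If \(t_1,\dots,t_k\leq T\) are positive integers whose sum is less than \(\nu(G)+1\), then \(G\) has disjoint cliques of sizes \(t_1,\dots,t_k\).
\end{lemma}

\begin{proof}
By appending terms equal to \(1\), we may assume that \(t_1+\dots+t_k=n\), where \(n=\lceil\nu\rceil\). Recall that \(|V|\geq\nu\), and so \(|V|\geq n\).

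Call \(v\in V\) \emph{heavy} if \(x_v\geq\frac12\), and \emph{light} otherwise. The sum of \(x_v\) over light vertices is at most \(2Y\leq2r\theta X\). By \eqref{eq:R} and Lemma \ref{lem:scaling}, we have \(X/\nu\geq1-(r+1)\theta\). So there are at least \((1-2r\theta)X\geq(1-4r\theta)\nu\) heavy vertices. We may therefore choose \(n\) vertices of \(V\), of which some number \(j\leq4r\theta n+1\) are light. Let \(H\) be the set of chosen heavy vertices. If \(\theta_0\) is small and \(n\) is large, then \(|H|\geq n/2\) and \(j\leq n/T\leq k\).

Take \(k\) boxes, with \(t_i\) places in the \(i\)th box. Put the \(j\) light vertices into different boxes, and fill the remaining places with the vertices of \(H\), in a uniformly random order. Consider a set of \(r\) places in one box. If none of them holds a light vertex, they receive a non-edge with probability at most
\[2^rM\Big/\binom{|H|}{r}=O(\theta/n),\]
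and there are \(O(n)\) such sets. If one of them holds the light vertex \(v\), they receive a non-edge with probability at most
\[2^{r-1}m_vX^{r-2}\Big/\binom{|H|}{r-1}=O(1/n),\]
and there are \(O(j)\) such sets. So the expected number of non-edges inside boxes is \(O(\theta+1/n)\). This is less than \(1\) for suitable \(\theta_0\), and then some ordering makes every box a clique.
\end{proof}

\section{Partitions and disjoint unions}

We first deal with the case of Theorem \ref{thm:partition} in which every part is small.

\begin{lemma}\label{lem:allsmall}
For each \(T\) there is an \(n_2\) such that, if \(t_1,\dots,t_k\leq T\) are positive integers with sum \(n\geq n_2\), and \(\nu(G)>n-1\), then \(G\) has disjoint cliques of sizes \(t_1,\dots,t_k\).
\end{lemma}

\begin{proof}
Take \(\theta_0\) from Lemma \ref{lem:finish}, and let \(n_1\) be such that Lemmas \ref{lem:small} and \ref{lem:finish} apply to all \(r\)-graphs of effective order at least \(n_1\). We remove the cliques one at a time. Suppose that for some \(0\leq i<k\) we have removed cliques of sizes \(t_1,\dots,t_i\), leaving an \(r\)-graph \(G_i\) with
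\begin{equation}\label{eq:surplus}
\nu(G_i)>t_{i+1}+\dots+t_k-1+\frac{i\theta_0}{10}.
\end{equation}
This holds for \(G_0=G\). Either \(t_{i+1}+\dots+t_k\geq n/2\) or \(i\geq n/(2T)\), so \(\nu(G_i)\geq n_1\) provided \(n_2\) is large enough. If \(\theta(G_i)\leq\theta_0\), then Lemma \ref{lem:finish} gives all the remaining cliques. Otherwise Lemma \ref{lem:small} gives a clique of size \(t_{i+1}\), whose removal leaves an \(r\)-graph \(G_{i+1}\) satisfying \eqref{eq:surplus} with \(i+1\) in place of \(i\).
\end{proof}

We can now prove our two main results.

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Increasing \(T\) only strengthens the conclusion, so we may assume \(T\geq T_0\). Take \(n_1\) and \(n_2\) as above, with \(n_2>T\), and let \(n_0=n_1+n_2\). We are given that \(\nu(G)>n-1\).

Notice that if \(s,t>T\) are integers, then any \(r\)-graph of effective order greater than \(s+t-1\) has disjoint induced subgraphs of effective orders greater than \(s-1\) and \(t-1\). This follows by applying Lemma \ref{lem:large} to the smaller of \(s\) and \(t\). We refer to this as \emph{splitting}. Let \(m\) be the sum of those \(t_i\) which are at most \(T\).

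Suppose first that \(m\geq n_2\). We split off the parts with \(t_i>T\) one at a time, which is possible as the remaining parts always have total size at least \(m>T\). This leaves an \(r\)-graph of effective order greater than \(m-1\), and Lemma \ref{lem:allsmall} finds the required cliques inside it.

Now suppose \(m<n_2\). We remove the cliques first, using Lemma \ref{lem:small}. This is possible as the effective order always remains greater than \(n-m-1\geq n_1\). All the remaining parts have size greater than \(T\), and their sizes sum to \(n-m\), so we obtain them by repeated splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:union}]
Let \(F_i\) have order \(t_i\), and let \(n=t_1+\dots+t_k\). Suppose \(\lambda(G)>\lambda(K_{n-1})\), and apply Theorem \ref{thm:partition} with \(T=r\). If \(t_i\leq r\), then \(G[V_i]\) is a copy of \(K_{t_i}\), so it contains \(F_i\). Otherwise
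\[r!\lambda(G[V_i])>r!\lambda(K_{t_i-1})=\pi_\lambda(F_i),\]
and again \(G[V_i]\) contains \(F_i\). So \(G\) contains the disjoint union of the \(F_i\), and this union has Lagrangian density \(r!\lambda(K_{n-1})\).
\end{proof}

The same proof shows that those \(F_i\) of order at most \(T\) need not be \(\lambda\)-perfect at all, if we allow \(n_0\) to depend on \(T\).

For \(r\geq4\), the assumption that \(n\) is large cannot be dropped from either theorem. Consider the star, whose edges are all the \(r\)-sets containing a fixed vertex. This has no two disjoint edges, but as its order grows, \(r!\) times its Lagrangian tends to \((1-1/r)^{r-1}>1/e\). On the other hand, \(g(n-1)\leq e^{-q/(n-1)}\leq1/e\) whenever \(r\leq n\leq q+1\). So for \(r\geq5\), Theorem \ref{thm:partition} fails for two parts of size at least \(r\) whenever \(2r\leq n\leq\binom r2+1\), and Theorem \ref{thm:union} fails for two disjoint edges. For \(r=4\), both fail at \(n=8\), since \(\frac{27}{64}>\frac{120}{343}=g(7)\). We have made no attempt to optimise \(n_0\), and it would be interesting to know how it must grow with \(r\).

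For \(r=3\), the star is no obstruction, as \(\frac49<\frac{12}{25}=g(5)\). Theorem \ref{thm:union} leaves only finitely many cases of the following question:

\begin{question}
Is every disjoint union of \(\lambda\)-perfect \(3\)-graphs \(\lambda\)-perfect?
\end{question}

The case of two disjoint edges is the theorem of Hefetz and Keevash \cite{HK}. Our estimates require the effective order to be large, so a positive answer would need a different argument for small \(3\)-graphs.

\end{document}
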